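\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\eps{\varepsilon}
\def\E{{\sf E}}
\def\R{\mathbb{R}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\newcommand{\algo}[1]{\begin{center}\fbox{\parbox{0.96\textwidth}{\smallskip #1}}\end{center}}

\begin{document}

\title{The Communication Complexity of Principal Component Analysis for Distributed Data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study $(1+\eps)$-approximate rank-$k$ approximation of an $n\times d$ matrix $A=A^1+\cdots+A^s$, where server $t$ holds $A^t$ and the entries have $b$ bits. We show that the communication complexity of this problem is
\[
\Theta\big(skd\,b+sk^2\eps^{-2}\log s\big)\ \text{bits}
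\]
whenever $d\ge 2k$, $n\ge\max\{d,k/\eps^2\}$ and $b$ is at least a constant times $\log(nds)$. The protocol works for all parameters, takes polynomial time and $O(1)$ rounds, and sends $O(skd+sk^2/\eps^2)$ words. The second term was $sk^2/\eps^4$ in earlier protocols. The lower bound allows any number of rounds, and holds even if the servers only output additive shares of the approximation.
\end{abstract}

\section{Introduction}
When a data matrix is spread over many servers, the cost of Principal Component Analysis (PCA) is often dominated by communication. In the \emph{arbitrary partition model} of Kannan, Vempala and Woodruff \cite{KVW14}, server $t$ holds an $n\times d$ matrix $A^t$, and the data matrix is $A=\sum_{t=1}^sA^t$. Write $f_k(A)=\min_{\rank X\le k}\|A-X\|_F$. The task is to leave a matrix $C^t$ at each server so that
\begin{equation}\label{goal}
C=\sum_t C^t \ \text{ has rank at most } k\quad\text{and}\quad \|A-C\|_F\le(1+\eps)f_k(A).
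\end{equation}
The main theorem of \cite{KVW14} does this with $O(skd/\eps+sk^2/\eps^4)$ words, however large $n$ is.

Boutsidis, Woodruff and Zhong \cite{BWZ16} reduced the first term to $O(skd)$. They apply the projection-cost preserving sketches of \cite{CEMMP15} on both sides of $A$ and send a square matrix of side $O(k/\eps^2)$, so the term $sk^2/\eps^4$ remains. They reach $O(skd+sk^2/\eps^2)$ words in the special case where $A$ has rank $O(k)$. One could run the Krylov method of \cite{BCW22} on their sketch to lower the exponent $4$ to about $7/3$, but the number of rounds would then be polynomial in $1/\eps$. As for lower bounds, \cite{KVW14} proves $\tilde\Omega(skd)$ bits and \cite{BWZ16} proves $\Omega(skd\log(skd))$ bits, both for servers that output the projections of their inputs onto a common subspace. A bound of $\Omega(1/\eps^2)$ bits is also recorded in \cite{BWZ16}. Here we close the gap.

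\paragraph{Model.}
There are $s\ge2$ servers, one of which is the Central Processor (CP). In a round, CP sends a message to every server and receives a reply. The input entries are integers of absolute value at most $2^b$, and a \emph{word} has $w=b+\log(nds/\eps)$ bits. Throughout, $1\le k<d$ and $0<\eps\le1$. As in \cite{KVW14}, real arithmetic and singular value decompositions are allowed in local computation. All communication, including random seeds, is counted in bits.

\paragraph{Our Results.}
\begin{theorem}\label{thm:upper}
There is a polynomial time protocol with $O(1)$ rounds and total communication
\[
O\big(skd\,w+sk^2\eps^{-2}\log s\big)\ \text{bits}
\]
that leaves the same $d\times k$ matrix $V$ with orthonormal columns at every server, such that $\|A-AVV^T\|_F\le(1+\eps)f_k(A)$ with arbitrarily large constant probability. In particular, $C^t=A^tVV^T$ satisfies \eqref{goal}, and the protocol sends $O(skd+sk^2/\eps^2)$ words.
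\end{theorem}

The protocol adapts the shape of its sketch to the spectrum of $A$. Let $r$ be $f_k(A)^2/\sigma_k(A)^2$, truncated to the interval $[k,k/\eps]$. Only $O(r)$ directions compete for a place in the solution. A sketch of side $O(k/\eps)$ suffices to locate them, because the error it causes is of second order. Choosing among them takes a sketch with $O(k^2/(\eps^2r))$ rows. The product of the two dimensions is $O(k^2/\eps^2)$ for every $r$. After preconditioning, each entry needs only $O(\log s)$ bits.

\begin{theorem}\label{thm:lower}
There is an absolute constant $c_0$ such that the following holds. Let $n\ge d\ge2k$ and $b\ge c_0\log(nds)$. Any protocol that achieves \eqref{goal} with probability at least $9/10$ on every input communicates
\[
\Omega\big(skd\,b+sk\min\{n,k/\eps^2\}\log s\big)\ \text{bits}.
\]
This holds for any number of rounds, with public randomness, and even if every message is seen by all servers.
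\end{theorem}

Unlike the earlier bounds, Theorem \ref{thm:lower} assumes nothing about the form of the outputs $C^t$. Its second term comes from a problem of estimating correlations between two parties, for which we use an inequality of Hadar, Liu, Polyanskiy and Shayevitz \cite{HLPS19}. Rahmani, Yassaee and Aref \cite{RYA25} proved a related two-party bound for estimating a cross-covariance matrix. The factor $s\log s$ comes from Lemma \ref{lem:share}, which bounds what a transcript can reveal about an additively shared vector. A factor $s\log s$ was known to be necessary for modular addition \cite{Vio15}.

\begin{corollary}
If $d\ge2k$, $n\ge\max\{d,k/\eps^2\}$ and $b\ge c_0\log(nds)$, then the communication complexity of \eqref{goal} is $\Theta(skd\,b+sk^2\eps^{-2}\log s)$ bits, and $O(1)$ rounds suffice to attain it.
\end{corollary}

Indeed, $w=O(b)$ in this range. Some condition on $n$ is unavoidable, since the servers can always send their inputs. We do not claim matching bounds outside the range of the corollary.

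\section{Low-rank Approximation}
We write $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_*$ for the operator, Frobenius and nuclear norms. The singular values of $F$ are $\sigma_1(F)\ge\sigma_2(F)\ge\cdots$, extended by zeros, and $F_k$ is a best rank-$k$ approximation of $F$. All projections are orthogonal. For symmetric $G$ and positive semidefinite $M$, we write $G\approx_{\gamma,\lambda}M$ if
\[
-\gamma(M+\lambda I)\preceq G-M\preceq\gamma(M+\lambda I).
\]
Approximations of this ridge form are used for low-rank approximation in \cite{CMM17}.

\subsection{Upper bound for low-rank approximation}
A matrix is \emph{shared} if it is a sum of matrices held by the servers, and \emph{known} if every server has it. Multiplying a shared matrix by a known one gives a shared matrix at no cost. In this subsection communication is counted per server.

Each probabilistic estimate below holds with probability $1-\delta$, for a small constant $\delta$, and we use $O(1)$ of them. In error bounds, $\lesssim$ and $O(\cdot)$ hide constants that depend only on $\delta$. We then choose a sufficiently large constant $K$ and set
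\[
m=\lceil Kk/\eps\rceil .
\]
If a failed estimate makes some step impossible, the protocol stops. The communication bounds therefore hold in the worst case.

A \emph{sketch} with $N$ rows is a fresh random matrix $S$ whose entries are uniform in $\{\pm N^{-1/2}\}$ and $8d$-wise independent. Its seed has $O(dw)$ bits. For fixed $M$ and $M'$, we have $\E\|SM\|_F^2=\|M\|_F^2$, and the usual second moment calculation (see \cite{CW09}) gives
\begin{equation}\label{second}
{\sf Var}\,\|SM\|_F^2\le \frac2N\|M\|_F^4,\qquad
\E\|M^T(S^TS-I)M'\|_F^2\le\frac2N\|M\|_F^2\|M'\|_F^2 .
\end{equation}
We also need the following form of a theorem of Cohen, Nelson and Woodruff \cite{CNW16}.

\begin{lemma}\label{lem:cnw}
If $\rank M\le2d$, $\|M\|\lesssim1$, $\|M\|_F^2\lesssim h$ and $1\le h\le N$, then $\E\|M^T(S^TS-I)M\|\lesssim\sqrt{h/N}$.
\end{lemma}

Suppose that $\rank F\le d$, $f_k(F)^2\le\tau$ and $k\le h\le N$, and let $T=(F^TF+(\tau/h)I)^{-1/2}$. Then $\|FT\|\le1$ and $\|FT\|_F^2\le k+h\le2h$. So Lemma \ref{lem:cnw} gives
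\begin{equation}\label{ridge}
(SF)^T(SF)\approx_{O(\sqrt{h/N}),\,\tau/h}F^TF .
\end{equation}
Rounding errors are controlled by the subgaussian Chevet inequality \cite[Theorem 8.7.1]{Ver18}. If $\Xi$ has independent mean zero entries of subgaussian norm $O(\nu)$, then for fixed $L$ and $J$,
\begin{equation}\label{chevet}
\E\|L^T\Xi J\|\lesssim\nu\big(\|L\|\,\|J\|_F+\|L\|_F\|J\|\big).
\end{equation}

The next two lemmas are deterministic. The second is a relative $\sin\Theta$ bound of the kind studied in \cite{Li98}.

\begin{lemma}\label{lem:stable}
Let $M\succeq0$ have eigenvalues $\mu_1\ge\mu_2\ge\cdots$ with $\mu_{k+1}+\cdots+\mu_{2k}\le k\lambda$, and let $P$ project onto its top $k$ eigenvectors. Suppose $M+\Delta\approx_{\gamma,\lambda}M$. Then for every projection $\hat P$ of rank at most $k$, with $e=\tr M(P-\hat P)$,
\[
|\tr\Delta(P-\hat P)|\le2\gamma(e+4k\lambda).
\]
\end{lemma}

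\begin{lemma}\label{lem:gap}
Suppose $G\approx_{\gamma,\theta}M$ with $\gamma\le1/2$. Let $P$ project onto eigenvectors of $M$ with eigenvalues at least $\theta$, and let $Q$ project onto eigenvectors of $G$ with eigenvalues at most $\theta/2$. Then $\|(M+\theta I)^{1/2}PQ\|\le7\gamma\sqrt\theta$.
\end{lemma}

A shared matrix can be learned at a cost that does not depend on the size of the shares. Random rounding and modular reduction were used in this way for mean estimation in \cite{SYKM17,DGMAA21}.

\begin{lemma}\label{lem:sum}
Let $F$ be a shared real matrix with $L$ entries. Suppose $\|F\|_F\le\Lambda\nu\sqrt L$, where $\nu>0$ and $\Lambda\ge1$ are known. In polynomial time, with one exchange of $O(L\log(s\Lambda))$ bits, the servers can learn $F+\Xi$. The entries of $\Xi$ are independent, have mean zero and subgaussian norm $O(\nu)$, and are at most $\nu\sqrt s$ in absolute value.
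\end{lemma}

From now on, $F$ is a shared matrix of rank at most $d$, and $\tau>0$ is a known number with $f_k(F)^2\le\tau$. A \emph{preconditioner} for $(F,\tau)$ is a known matrix $D$ with
\[
\tfrac14\big(F^TF+\tfrac\tau kI\big)\preceq D\preceq4\big(F^TF+\tfrac\tau kI\big).
\]
Given one, the following procedure estimates $F^TF$ when $F$ has at most $q$ columns. It rounds twice to avoid bias, as in \cite{ZipML}.

\algo{{\sc Gram}$(F,D,q,N)$
\begin{enumerate}
\item Draw a sketch $S$ with $N$ rows. Pad $SFD^{-1/2}$ with zero columns to size $N\times q$. Apply Lemma \ref{lem:sum} to it twice, independently, with $\nu=\sqrt{k/(Nq)}$ and $\Lambda=O(1)$.
\item Drop the padding and multiply by $D^{1/2}$, to get $Z_i=SF+\Xi_iD^{1/2}$ for $i=1,2$.
\item Return $G=\frac12(Z_1^TZ_2+Z_2^TZ_1)$ and $\hat F=S^TZ_1$.
\end{enumerate}}

\begin{lemma}\label{lem:gram}
{\sc Gram} sends $O(dw+Nq\log s)$ bits. Fix $h$ with $k\le h\le\min\{q,N\}$, and let $T=(F^TF+(\tau/h)I)^{-1/2}$. Fix $M$ with $\rank M\le d$, $\|M\|\le1$ and $\|M\|_F^2\le2h$. If $F$ has $n'$ rows, then with probability $1-\delta$,
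\[
\|T(G-F^TF)T\|\lesssim\sqrt{h/N},\qquad\|M^T(\hat F-F)T\|\lesssim\sqrt{h/N},\qquad\|\hat FT\|\lesssim\sqrt{n'} .
\]
\end{lemma}

The \emph{scale} of $F$ is
\[
\lambda(F)=\min\{\tau/k,\ \sigma_k(F)^2+\eps\tau/k\}.
\]
Write $\lambda=\lambda(F)$ and $r=\tau/\lambda\in[k,k/\eps]$. The scale has two useful properties. First,
\begin{equation}\label{scale1}
\sigma_{k+1}(F)^2+\cdots+\sigma_{2k}(F)^2\le\min\{\tau,k\sigma_k(F)^2\}\le k\lambda .
\end{equation}
Second, let $P_F$ project onto those of the top $k$ right singular vectors of $F$ that have $\sigma_i(F)^2\ge\lambda/2$. If any of the top $k$ is left out, then $\sigma_k(F)^2<\lambda/2$, which forces $\lambda\le2\eps\tau/k$. Hence
\begin{equation}\label{scale2}
\|F_k-FP_F\|_F^2\le\eps\tau .
\end{equation}
The next procedure solves the problem when $F$ has at most $m$ columns.

\algo{{\sc Focus}$(F,\tau,D)$
\begin{enumerate}
\item Get $G_0$ from {\sc Gram}$(F,D,m,m)$. Let $\mu$ be its $k$-th largest eigenvalue (zero if there is none), and set $\tilde\lambda=\min\{\tau/k,\mu+\eps\tau/k\}$ and $\tilde r=\tau/\tilde\lambda$.
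\item Let the columns of $W$ be the orthonormal eigenvectors of $G_0$ with eigenvalues at least $\tilde\lambda/32$.
\item Get $G$ and $\hat F$ from {\sc Gram}$\big(FW,\ W^TDW,\ \lceil258\tilde r\rceil,\ \lceil Kk^2/(\eps^2\tilde r)\rceil\big)$.
\item Let $O$ consist of the top $k$ eigenvectors of $G$, or all of them if there are fewer. Return $W$, $G$, $\hat F$ and $V=WO$.
\end{enumerate}}

\begin{lemma}\label{lem:focus}
{\sc Focus} sends $O(dw+k^2\eps^{-2}\log s)$ bits. Let $\lambda=\lambda(F)$, $r=\tau/\lambda$ and $\eta=\eps r/(k\sqrt K)$, so that $\eta\le K^{-1/2}$ and $\eta k\lambda\le\eps\tau$. With probability $1-O(\delta)$:
\begin{enumerate}
\item[(a)] $W$ has at most $129r$ columns, $W^TF^TFW\succeq(\lambda/128)I$, and $\|F(I-WW^T)\|^2\le\lambda$.
\item[(b)] If $P$ projects onto right singular vectors of $F$ with $\sigma_i^2\ge\lambda/8$, then
\[
\|(F^TF+\lambda I)^{1/2}P(I-WW^T)\|\lesssim\sqrt{\tau/m}.
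\]
\item[(c)] In Step 3, Lemma \ref{lem:gram} applies to $FW$ with $h=r$, and $\sqrt{h/N}\lesssim\eta$.
\item[(d)] $\|F(I-VV^T)\|_F^2\le f_k(F)^2+O(\eps\tau)$.
\end{enumerate}
\end{lemma}

The full protocol follows. If $A$ is wide, it first replaces $A$ by a matrix $AX$ with few columns. An output with fewer than $k$ columns is completed to $k$ orthonormal columns.

\algo{{\sc ScaleAdaptivePCA}$(k,\eps)$
\begin{enumerate}
\item Draw a sketch $S_0$ with $O(k)$ rows and learn $B_0=S_0A$ exactly. If $\rank B_0\le k$, output a basis of its row space and stop. Otherwise set $\tau=2f_k(B_0)^2$ and $D=B_0^TB_0+(\tau/k)I$.
\item If $\rank B_0\le2k$, let $W_0$ be an orthonormal basis of the row space of $B_0$. Otherwise let $W_0=I_d$. If $W_0$ has at most $m$ columns, get $V_1$ from {\sc Focus}$(AW_0,\tau,W_0^TDW_0)$, output $W_0V_1$ and stop.
\item Draw a sketch $S$ with $m$ rows. The matrix $B=SA$ is shared and is not sent. Compute a preconditioner for $(B^T,\tau)$ and run {\sc Focus} on $B^T$, to get $W$, $G$ and $\hat F$. Set $X=\hat FG^{-1/2}$.
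\item Compute a preconditioner for $(AX,131\tau)$ and run {\sc Focus} on $AX$, to get $V_1$. Round $XV_1$ to a matrix $Y$ whose entries are multiples of $2^{-O(w)}$.
\item Draw a sketch $S_1$ with $m$ rows. Learn $S_1AY$ and then $(S_1AY)^TS_1A$, both exactly. Output an orthonormal basis of the row space of the latter.
\end{enumerate}}

\begin{proof}[Proof of Lemma \ref{lem:cnw}]
We follow the block argument of \cite{CNW16}. By scaling, assume $\|M\|\le1$ and $\|M\|_F^2\le h$. Let $j=\min\{\lceil h\rceil,2d\}$. For $U$ with at most $2j$ orthonormal columns, put $\Delta_U=U^T(S^TS-I)U$. With fully independent signs, $(\E\|\Delta_U\|^{2j})^{1/2j}\lesssim\sqrt{j/N}$ by \cite[Theorem 4.6.1]{Ver18}. The quantity $\tr\Delta_U^{2j}$ has degree $4j\le8d$ in the signs, and lies between $\|\Delta_U\|^{2j}$ and $2j\|\Delta_U\|^{2j}$. So the same bound holds for our $S$.

Split the left singular vectors of $M$ into consecutive blocks $U_1,U_2,\ldots$ of size $j$, and let $a_i$ be the largest singular value in block $i$. Either there is one block, or $\sum a_i^2\le1+h/j\le2$. Finally, $\|M^T(S^TS-I)M\|^2\le\sum_{i,i'}a_i^2a_{i'}^2\|\Delta_{U_i\cup U_{i'}}\|^2$. Take expectations.
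\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:stable}]
Let $R=(M+\lambda I)^{1/2}$, $P^\perp=I-P$ and $\hat P^\perp=I-\hat P$. We have $|\tr\Delta(P-\hat P)|\le\gamma\|R(P-\hat P)R\|_*$ and
\[
P-\hat P=P\hat P^\perp P+P\hat P^\perp P^\perp+P^\perp\hat P^\perp P-P^\perp\hat PP^\perp .
\]
Put $x=\|RP\hat P^\perp\|_F$ and $y^2=2k\lambda$. The top $k$ squared singular values of $RP^\perp$ sum to at most $y^2$, and $P$ and $\hat P$ have rank at most $k$. After multiplication by $R$ on both sides, the four terms therefore have nuclear norms at most $x^2$, $xy$, $xy$ and $y^2$. Also $e=\tr MP\hat P^\perp-\tr MP^\perp\hat P$ and $\tr MP^\perp\hat P\le k\lambda$, so
\[
x^2=\tr MP\hat P^\perp+\lambda\tr P\hat P^\perp\le e+2k\lambda .
\]
Thus $(x+y)^2\le2(e+4k\lambda)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:gap}]
Let $R=(M+\theta I)^{1/2}$ and $Z=RPQ$. Write $R^2=(G+\theta I)-RER$ with $\|E\|\le\gamma$. Multiplying by $R^{-1}P$ on the left and by $Q$ on the right gives
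\[
Z=(R^{-2}P)\,Z\,\big(Q(G+\theta I)Q\big)-PERQ .
\]
Since $R^2\preceq2(G+\theta I)$, we have $\|Q(G+\theta I)Q\|\le3\theta/2$ and $\|RQ\|^2\le3\theta$. Also $\|R^{-2}P\|\le1/(2\theta)$. So $\|Z\|\le\frac34\|Z\|+\gamma\sqrt{3\theta}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:sum}]
Each server multiplies its share by $\sqrt s/\nu$ and rounds every entry to an adjacent integer, independently and without bias. Let $z$ be the sum of these integer vectors. Then $\Xi=\nu z/\sqrt s-F$ has the stated properties, by Hoeffding's lemma. Moreover $\|z\|_1\le RL$ with $R=2s\Lambda$. It remains to recover $z$ exactly. We may assume that $L$ is a power of two.

We use the following fact. There are constants $\kappa,\beta>0$ such that, for every large power of two $L$, one can construct in polynomial time an $L/2\times L$ zero-one matrix $\Phi$ with at most $\beta$ ones per column, for which every vector $y$ with at most $\kappa L$ nonzero entries can be computed from $\Phi y$ in polynomial time. This is the decoder of \cite{BGIKS08} applied to the expanders of \cite{CRVW02}.

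Choose an odd integer $p>2R/\kappa$ with $p=O(R)$. By adding residues, the servers learn the vector $z_0\equiv z\pmod p$ with entries in $(-p/2,p/2)$. The vector $y=(z-z_0)/p$ has at most $\kappa L$ nonzero entries, so $z_0$ and $\Phi z$ determine $z$. Now $\Phi z$ is a shared integer vector of length $L/2$, with $\|\Phi z\|_1\le2\beta R\cdot L/2$. We send it recursively, as in Spielman's codes \cite{Spi96}. Once the length is constant, we use a modulus larger than twice the bound on the norm. All levels are sent at once, at a total cost of $\sum_j2^{-j}L\cdot O(\log R+j)=O(L\log R)$ bits.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:gram}]
We have $\E\|SFD^{-1/2}\|_F^2=\|FD^{-1/2}\|_F^2\le8k$, so Lemma \ref{lem:sum} applies with $\Lambda=O(1)$. Lemma \ref{lem:cnw}, applied to the concatenation of $FT$ and $M$, gives
\[
\|TF^T(S^TS-I)FT\|\lesssim\sqrt{h/N},\qquad\|M^T(S^TS-I)FT\|\lesssim\sqrt{h/N},\qquad\|SFT\|,\ \|SM\|\lesssim1 .
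\]
Also $\|SFT\|_F^2,\ \|SM\|_F^2\lesssim h\le q$. Condition on such an $S$.

Let $J=D^{1/2}T$. Then $\|J\|^2\le4h/k$ and $\|J\|_F^2\le q\|J\|^2$. Thus $\nu\|J\|\lesssim\sqrt{h/(Nq)}$ and $\nu\|J\|_F\lesssim\sqrt{h/N}$. Inequality \eqref{chevet} with $L=I_N$ gives $\|\Xi_1J\|\lesssim1$, and hence $\|\Xi_1J\|_F^2\lesssim q$. It also gives $\|L^T\Xi_iJ\|\lesssim\sqrt{h/N}$ for any $L$ independent of $\Xi_i$ with $\|L\|\lesssim1$ and $\|L\|_F^2\lesssim q$. Apply this with $L=SFT$, with $L=SM$, and (for $i=2$) with $L=\Xi_1J$. The three claims follow by expanding $Z_iT=SFT+\Xi_iJ$, using $\|S\|\le\sqrt{n'}$ for the last.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:focus}]
Both calls to {\sc Gram} have $Nq=O(k^2/\eps^2)$. Apply Lemma \ref{lem:gram} to the first call with $h=k/\eps$ and with $h=r$. The first choice gives $G_0\approx_{O(K^{-1/2}),\eps\tau/k}F^TF$. Comparing $k$-th eigenvalues, $\lambda/2\le\tilde\lambda\le2\lambda$. The second gives $G_0\approx_{\gamma,\lambda}F^TF$, with $\gamma\lesssim\sqrt{r/m}$ and so $\gamma\le10^{-3}$.

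The threshold in Step 2 lies in $[\lambda/64,\lambda/16]$. Hence $\|Fx\|^2\ge\lambda/128$ for unit vectors $x$ in the span of $W$, and $\|Fx\|^2\le\lambda$ for unit vectors orthogonal to it. At most $k+128\tau/\lambda\le129r$ squared singular values of $F$ are as large as $\lambda/128$. This proves (a). Part (b) is Lemma \ref{lem:gap} with $\theta=\lambda/8$, since $\gamma\sqrt\lambda\lesssim\sqrt{\tau/m}$.

For (c), note that $f_k(FW)^2\le\tau$ and that $W^TDW$ is a preconditioner for $(FW,\tau)$. In Step 3 we have $q\ge129r$ and $N\ge Kk^2/(2\eps^2r)\ge r$, which gives the claim.

For (d), we first show that
\begin{equation}\label{ritz}
\|FW(I-OO^T)\|_F^2\le f_k(FW)^2+O(\eps\tau).
\end{equation}
This is trivial if $W$ has at most $k$ columns. Otherwise apply Lemma \ref{lem:stable} to $M=W^TF^TFW$, $\Delta=G-M$ and $\hat P=OO^T$. Its hypothesis holds by \eqref{scale1} and interlacing. Since $\tr G(P-\hat P)\le0$, we get $e\le O(\eta)(e+4k\lambda)$. So $e\lesssim\eta k\lambda\le\eps\tau$, which is \eqref{ritz}.

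Next, \eqref{scale2} and (b) give
\[
\|F_k(I-WW^T)\|_F\le\sqrt{\eps\tau}+\sqrt k\,\|FP_F(I-WW^T)\|\lesssim\sqrt{\eps\tau}.
\]
By \eqref{ritz} and the Pythagorean theorem,
\begin{align*}
\|F(I-VV^T)\|_F^2&\le\|F(I-WW^T)\|_F^2+\|(F-F_k)W\|_F^2+O(\eps\tau)\\
&=\|F-F_k\|_F^2+\|F_k(I-WW^T)\|_F^2+O(\eps\tau).
\end{align*}
The equality uses that $F_k$ and $F-F_k$ have orthogonal column spaces.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
We show that the output satisfies $\|A(I-VV^T)\|_F^2\le f_k(A)^2+O(\eps)f_k(A)^2$. The theorem follows after dividing $\eps$ by a constant.

\medskip\noindent\emph{Steps 1 and 2.}
By Lemma \ref{lem:cnw}, $S_0$ is injective on a fixed subspace of the column space of $A$ of dimension $\min\{\rank A,2k+1\}$. So if $\rank B_0\le2k$, then $A$ and $B_0$ have the same row space. This settles the case $\rank B_0\le k$.

Otherwise let $f=f_k(A)>0$. By \eqref{ridge} and \eqref{second}, we have $B_0^TB_0\approx_{0.01,f^2/k}A^TA$ and $\|S_0(A-A_k)\|_F^2=(1\pm0.01)f^2$. Apply Lemma \ref{lem:stable} to $M=A^TA$ with $\lambda=f^2/k$. For every rank-$k$ projection $\hat P$,
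\[
\|B_0(I-\hat P)\|_F^2-\|S_0(A-A_k)\|_F^2=\tr B_0^TB_0(P-\hat P)\ge e-0.02(e+4f^2)\ge-0.08f^2 .
\]
Hence $1.8f^2\le\tau\le2.1f^2$, and $D$ is a preconditioner for $(A,\tau)$. If the protocol stops in Step 2, then $A=AW_0W_0^T$, and Lemma \ref{lem:focus}(d) finishes the proof.

\medskip\noindent\emph{Preconditioners.}
From here on, $d>m$ and $\rank A>2k$. The product of the nonzero eigenvalues of $A^TA$ is a positive integer. As observed in \cite{CW09}, this gives $\tau\ge\sigma_{k+1}(A)^2\ge\|A\|^{-2}\ge2^{-O(w)}$.

Let $F$ be shared, with rank at most $d$, at most $m$ columns and $\|F\|\le2^{O(w)}$, and suppose $f_k(F)^2\le\tau'$ with $\tau'\ge\tau$. Draw a sketch $S'$ with $O(k)$ rows. By Lemma \ref{lem:sum} with $\Lambda=2^{O(w)}$, the servers can learn a matrix $Z$ with $\|Z-S'F\|^2\le\tau'/(4k)$. By \eqref{ridge}, $Z^TZ+(\tau'/k)I$ is a preconditioner for $(F,\tau')$. The cost is $O(kmw+dw)=O(kdw)$ bits. This is how the preconditioners in Steps 3 and 4 are computed.

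\medskip\noindent\emph{Step 3: a space containing a good solution.}
By \eqref{second}, $f_k(B)^2\le\|S(A-A_k)\|_F^2\le\tau$, so Lemma \ref{lem:focus} applies to $B^T$. Let $\lambda=\lambda(A)$ and $\lambda'=\lambda(B^T)$. By \eqref{ridge} with $h=k/\eps$, we have $\lambda/2\le\lambda'\le2\lambda$. By \eqref{ridge} with $h=\tau/\lambda$, we have $B^TB\approx_{\gamma,\lambda}A^TA$ with $\gamma\lesssim\sqrt{\tau/(\lambda m)}$.

Let $H=W^TB$, and let $P_H$ project onto the row space of $H$. We claim that
\begin{equation}\label{contain}
\|A_k(I-P_H)\|_F^2\lesssim\eps\tau .
\end{equation}
Let $P'$ and $Q'$ project onto the right and left singular vectors of $B$ with $\sigma_i^2>\lambda/4$. Lemma \ref{lem:gap} with $\theta=\lambda/2$ gives
\[
\|AP_A(I-P')\|\lesssim\sqrt{\tau/m}.
\]
We have $P'=B^+Q'B$, where $B^+$ is the pseudoinverse, and $W^TB(I-P_H)=0$. Therefore
\[
AP_AP'(I-P_H)=\big[AP_AB^+Q'\big]\,\big[Q'(I-WW^T)\big]\,\big[(I-WW^T)B\big](I-P_H).
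\]
The first bracket has norm at most $\|AB^+Q'\|\le\sqrt{10}$, because $A^TA\preceq2(B^TB+\lambda I)$. Since $\lambda/4\ge\lambda'/8$, Lemma \ref{lem:focus}(b) bounds the second by $O(\sqrt{\tau/(m\lambda')})$. Lemma \ref{lem:focus}(a) bounds the third by $\sqrt{\lambda'}$. So $\|AP_A(I-P_H)\|\lesssim\sqrt{\tau/m}$. This matrix has rank at most $k$, and \eqref{contain} follows from \eqref{scale2}.

\medskip\noindent\emph{Step 3: replacing $P_H$ by $XX^T$.}
The servers know $X$ but not $H$. Let $\eta$ be the parameter of Lemma \ref{lem:focus} for $B^T$, and put
\[
M=A^T(AA^T+\lambda'I)^{-1/2},\qquad T=(HH^T+\lambda'I)^{-1/2}.
\]
Then $\|M\|\le1$ and $\|M\|_F^2\le2\tau/\lambda'$. By Lemma \ref{lem:focus}(c),
\[
\|T(G-HH^T)T\|\lesssim\eta,\qquad\|M^T(\hat F-H^T)T\|\lesssim\eta,\qquad\|\hat FT\|\lesssim\sqrt d .
\]
Since $HH^T\succeq(\lambda'/128)I$, the matrix $G$ lies between $(1-O(\eta))HH^T$ and $(1+O(\eta))HH^T$. In particular $\|T^{-1}G^{-1/2}\|\lesssim1$. It follows that
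\[
\|H^TG^{-1}H-P_H\|\lesssim\eta,\qquad\|M^T(X-H^TG^{-1/2})\|\lesssim\eta,\qquad\|X\|\lesssim\sqrt d .
\]
The first two bounds give $\|M^T(XX^T-P_H)M\|\lesssim\eta$. Equivalently,
\begin{equation}\label{surrogate}
AA^T+\Delta\approx_{O(\eta),\lambda'}AA^T,\qquad\text{where }\Delta=A(XX^T-P_H)A^T .
\end{equation}

\medskip\noindent\emph{Step 4.}
By \eqref{surrogate}, $AXX^TA^T\preceq2AA^T+\lambda'I$. The matrix $X$ has at most $\min\{m,129\tau/\lambda'\}$ columns. Thus $f_k(AX)^2\le131\tau$, and Lemma \ref{lem:focus}(d) applies to $AX$. Since $\tau\ge2^{-O(w)}$, we can round so that $\|A(Y-XV_1)\|_F\le\eps\sqrt\tau$. Let $\hat Q$ project onto the column space of $AY$, and let $Q$ project onto the top $k$ left singular vectors of $A$. Then
\[
\|(I-\hat Q)AX\|_F^2\le\|AX-AYV_1^T\|_F^2\le f_k(AX)^2+O(\eps\tau)\le\|(I-Q)AX\|_F^2+O(\eps\tau).
\]
Let $e=\tr AA^T(Q-\hat Q)=\|(I-\hat Q)A\|_F^2-f^2$. We split it as
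\[
e=\tr A(I-P_H)A^T(Q-\hat Q)+\tr AXX^TA^T(Q-\hat Q)-\tr\Delta(Q-\hat Q).
\]
The first term is at most $\|A_k(I-P_H)\|_F^2\lesssim\eps\tau$. We have just shown that the second is at most $O(\eps\tau)$. By \eqref{scale1}, \eqref{surrogate} and Lemma \ref{lem:stable}, the third is at most $O(\eta)(e+4k\lambda)$ in absolute value. For large $K$ this yields $e\lesssim\eps\tau$.

\medskip\noindent\emph{Step 5.}
This is the sketched regression of \cite{CW09}. Let $U$ be an orthonormal basis of the column space of $AY$, and let $E=(I-\hat Q)A$. By Lemma \ref{lem:cnw}, $\Gamma=U^TS_1^TS_1U\succeq I/2$. The rows of
\[
U\Gamma^{-1}U^TS_1^TS_1A=\hat QA+U\Gamma^{-1}U^TS_1^TS_1E
\]
lie in the output space. Since $U^TE=0$, \eqref{second} shows that the squared distance from this matrix to $A$ is at most $(1+O(k/m))\|E\|_F^2\le f^2+O(\eps\tau)$, as required.

\medskip\noindent\emph{Communication.}
There are at most two calls to {\sc Focus}, each costing $O(dw+k^2\eps^{-2}\log s)$ bits. Step 1 and the preconditioners cost $O(kdw)$ bits. Up to known scalars, the matrices in Step 5 have integer entries of $O(w)$ bits, and there are $O(km+kd)=O(kd)$ such entries. Each step takes $O(1)$ rounds and polynomial time. Multiplying by $s$ gives the theorem.
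\end{proof}

\subsection{Lower bound for low-rank approximation}
Let $\Pi$ be the transcript and $c$ its maximum length. As usual, messages are self-delimiting and the transcript so far determines who speaks next. Each output $C^t$ may depend on $A^t$ and on all of $\Pi$. For each input distribution below, we fix the coins so that the success probability is still at least $9/10$.

We use two standard facts about deterministic protocols. First, the inputs that produce a given transcript form a product set. So independent inputs remain independent given $\Pi$. Second, the entropy of $\Pi$, given the inputs of all servers outside a set, is at most the expected number of bits sent by that set.

We begin with the first term. The idea is that the rank condition forces the servers to produce shares of a product of their inputs.

\begin{lemma}\label{lem:first}
Under the hypotheses of Theorem \ref{thm:lower}, $c=\Omega(skd\,b)$.
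\end{lemma}

\begin{proof}
Let $\ell=d-k\ge k$, $H=2^{\lfloor b/10\rfloor}$, $R=sHd$ and $M=100R^3$. For large $c_0$ we have $M^2\le2^b$. Form $\lfloor s/2\rfloor$ disjoint pairs of servers. In pair $i$, one server gets $U_i$ and the other gets $V_i$. These are independent $\ell\times k$ matrices with uniform entries in $\{0,\ldots,H-1\}$. The servers place them in blocks, and one server adds the top left block, so that
\[
A=\begin{pmatrix}M^2I_k&MV^T\\MU&0\end{pmatrix},\qquad U=\sum_iU_i,\quad V=\sum_iV_i .
\]
Any further rows are zero. We have $\|U\|_F,\|V\|_F\le R$. Putting $UV^T$ in the empty block gives a matrix of rank $k$, so $f_k(A)\le R^2$.

If the protocol succeeds, then $\|A-C\|_F\le2R^2$. The block $C_{11}$ is then invertible, and $\rank C\le k$ forces
\[
C_{22}=C_{21}C_{11}^{-1}C_{12}=(U+E_2)(I+E_1)^{-1}(V+E_3)^T,
\]
where $\|E_1\|\le2R^2/M^2$ and $\|E_2\|,\|E_3\|\le2R^2/M$. Hence $\|C_{22}-UV^T\|<0.1$.

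Fix $i$, and let $\mathcal R$ denote the inputs outside pair $i$. Given $(\Pi,\mathcal R)$, draw independent copies $U_i^*$ and $V_i^*$ from the conditional laws of $U_i$ and $V_i$. Each of the four inputs
\[
(U_i,V_i),\quad(U_i^*,V_i^*),\quad(U_i^*,V_i),\quad(U_i,V_i^*),
\]
together with $\mathcal R$, has the original distribution and produces the transcript $\Pi$. With probability at least $0.6$, all four runs succeed. Each server's output depends only on its input and $\Pi$, so the first two matrices $C$ have the same sum as the last two. The integer matrix $(U_i-U_i^*)(V_i-V_i^*)^T$ then has norm less than $0.4$, and so it is zero. Thus one of its factors has rank at most $k/2$. Without loss of generality, $\rank(U_i-U_i^*)\le k/2$ with probability at least $0.3$.

For a fixed matrix $U^*$, the probability that $\rank(U_i-U^*)\le k/2$ is at most $2^kH^{-k\ell/4}$. To see this, choose $\lfloor k/2\rfloor$ columns to span the others. Each of the remaining columns falls in their span with probability at most $H^{-\ell/2}$. By data processing,
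\[
I(U_i;\Pi\mid\mathcal R)\ge I(U_i;U_i^*)\ge0.3\log\big(2^{-k}H^{k\ell/4}\big)-1=\Omega(kd\,b).
\]
So pair $i$ sends $\Omega(kd\,b)$ bits in expectation. Sum over the pairs.
\end{proof}

For the second term we use the following result, which builds on \cite{LCV17}.

\begin{theorem}[{\cite[Theorems 5 and 6]{HLPS19}}]\label{thm:sdpi}
Alice and Bob hold standard Gaussian vectors $X$ and $Y$, where the pairs $(X_j,Y_j)$ are independent and have correlation $\rho$. Let $\Pi$ be the transcript of an interactive protocol with private randomness, and let $P^\rho$ be its law. Then
\[
D(P^\rho\,\|\,P^0)\le\rho^2I(X,Y;\Pi),
\]
where the information is computed at correlation $\rho$.
\end{theorem}

The next lemma says that one bit of information about a vector shared among $u+1$ servers costs about $u\log u$ bits of communication.

\begin{lemma}\label{lem:share}
Let $u=2^J$. Fix a deterministic protocol of length at most $c$ on real inputs, and fix the inputs of all servers other than $0,1,\ldots,u$. Let $Z\sim N(\mu,\sigma^2I_L)$ and $Z'\sim N(0,\sigma^2I_L)$ be independent, with $0<\sigma\le1$. Give servers $1,\ldots,u$ independent uniform points of $[0,M]^L$, and give server $0$ the vector that makes the sum equal to $Z+Z'$. If $M$ is at least a large constant times $(c+1)uL$, then
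\[
I(Z;\Pi)\le\frac{c}{u(J+1)}+1 .
\]
\end{lemma}

\begin{proof}
Write $\mathcal I=I(Z;\Pi)$. For each dyadic interval $G\subseteq\{1,\ldots,u\}$, of size $g$, we generate almost the same inputs in a different way. Draw a base point $p=(p_0,\ldots,p_u)$, with $p_1,\ldots,p_u$ independent and uniform in $[0,M]^L$ and with $\sum_tp_t=\mu$. Server $t\in G$ receives $p_t+y_t+y'_t$, where the vectors $y_t$ and $y_t'$ are independent $N(0,\sigma^2I/g)$. Every other server receives $p_t$. Set $Z=\mu+\sum_{t\in G}y_t$. A subscript $G$ on an entropy or an information refers to this experiment.

Translating the cube by $y$ changes its uniform law by at most $\|y\|_1/M$ in total variation. So the joint law of $Z$ and the inputs is within $\xi=O(uL/M)$ of the law in the statement. The transcript takes at most $2^c$ values. Each comparison of laws below therefore changes an entropy, an information or an expected length by at most $\zeta=O(c\xi+\sqrt\xi)$. We take $M$ so large that $\zeta\le1/4$.

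Define $\psi(G)=H_G(\Pi\mid p)$ and $y_G=(y_t)_{t\in G}$. Then
\begin{equation}\label{split}
\psi(G)=I_G(y_G;\Pi\mid p)+H_G(\Pi\mid p,y_G).
\end{equation}
The $y_t$ are independent given $p$, and also given $(p,\Pi)$. The entropy power inequality in Lieb's form \cite{Lie78} states that independent vectors satisfy $h(g^{-1/2}\sum y_t)\ge g^{-1}\sum h(y_t)$, where $h$ is differential entropy. Equality holds before we condition on $\Pi$, since the $y_t$ are identically distributed Gaussians. Subtracting, and using that $Z$ is independent of $p$,
\begin{equation}\label{epi}
I_G(y_G;\Pi\mid p)\ge g\,I_G(Z;\Pi\mid p)\ge g\,I_G(Z;\Pi)\ge g(\mathcal I-\zeta).
\end{equation}

Now suppose $g<u$. Let $G'$ be the sibling of $G$, and let $G^+=G\cup G'$. In the experiment for $G^+$, the total perturbation $v_t=y_t+y_t'$ of a server has law $N(0,\sigma^2I/g)$. For a base point $x$, let $\phi(x)$ be the entropy of the transcript when each $x_t$ with $t\in G$ receives an independent $N(0,\sigma^2I/g)$ perturbation. Then
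\[
H_G(\Pi\mid p,y_G)=\E\,\phi(p+y_G),\qquad H_{G^+}(\Pi\mid p,v_{G'})=\E\,\phi(p+v_{G'}).
\]
Both $p+y_G$ and $p+v_{G'}$ are within $\xi$ in total variation of the following law: coordinates $1,\ldots,u$ are uniform, and the sum of all coordinates is an independent $N(\mu,\sigma^2I)$ vector. So the two entropies differ by at most $\zeta$. Moreover, $v_G$ and $v_{G'}$ are independent given $p$, and together with $p$ they determine $\Pi$. Hence
\[
H_{G^+}(\Pi\mid p,v_{G'})+H_{G^+}(\Pi\mid p,v_G)\ge H_{G^+}(\Pi\mid p)=\psi(G^+).
\]

Let $\Psi_j=\sum_{|G|=2^j}\psi(G)$ and $\Psi_{J+1}=0$. Summing \eqref{split} over the intervals of size $2^j$, and using \eqref{epi} and the last two displays, gives
\[
\Psi_j\ge u(\mathcal I-2\zeta)+\Psi_{j+1}\qquad(0\le j\le J).
\]
Finally, $\psi(\{t\})$ is at most the expected number of bits sent by server $t$ in the experiment for $\{t\}$. So $\Psi_0\le c+u\zeta$. Therefore $(J+1)u(\mathcal I-2\zeta)\le c+u\zeta$.
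\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $n_0=\lfloor\min\{n,k/\eps^2\}\rfloor$. By Lemma \ref{lem:first}, it remains to prove $c=\Omega(skn_0\log s)$. We may assume $c\le skn\log s$. Set $\rho=K\sqrt{k/n_0}$ for a large absolute constant $K$, so that $\eps\le\rho/K$. Let $\rho_0$ be a small constant depending on $K$. If $\rho>\rho_0$, then $n_0=O(k)$ and Lemma \ref{lem:first} already gives the bound. So assume $\rho\le\rho_0$.

\medskip\noindent\emph{The input.}
Let $Q$ be a Haar random $k\times k$ orthogonal matrix. Let $X$ be a standard Gaussian $n_0\times k$ matrix, and let $Y$ be $\rho XQ$ plus independent $N(0,1-\rho^2)$ entries. Let $X'$ and $Y'$ be two further matrices of independent $N(0,1-\rho^2)$ entries. Given $Q$, the rows of $[X+X',\,Y+Y']$ are independent Gaussians with covariance
\[
\Sigma=(2-\rho^2)I+\rho\bar Q,\qquad\bar Q=\begin{pmatrix}0&Q\\Q^T&0\end{pmatrix}.
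\]
Let $u$ be the largest power of two with $2(u+1)\le s$. Alice holds $X$ and shares $X+X'$ among $u+1$ servers as in Lemma \ref{lem:share}. Bob holds $Y$ and shares $Y+Y'$ among another $u+1$ servers. If $s\le3$, each of them uses a single server. All other entries and inputs are zero. Alice and Bob can simulate the protocol with private randomness.

To make the inputs legal, each server multiplies its share by a fixed power of $nds$, rounds to integers and truncates to $[-2^b,2^b]$. Since $M$ is polynomial in $nds$ and $c_0$ is large, truncation occurs with probability at most $0.01$. We undo the scaling in what follows. Let $A'$ be the $n_0\times2k$ block that contains the nonzero entries of $A$. The rounding error is polynomially small. So by \cite[Theorem 4.7.1]{Ver18}, for large $K$ and outside a further event of probability $0.01$,
\begin{equation}\label{cov}
\|A'^TA'/n_0-\Sigma\|\le\rho/100 .
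\end{equation}
In that case $n_0I\preceq A'^TA'\preceq3n_0I$ and $f_k(A)^2\le3kn_0$.

\medskip\noindent\emph{A correct output reveals $Q$.}
Suppose that \eqref{goal} and \eqref{cov} hold. Let $\hat P$ be a rank-$k$ projection whose range contains the rows of $C$. Since $\|A-C\|_F^2=\|A(I-\hat P)\|_F^2+\|A\hat P-C\|_F^2$, we have
\[
\|A\hat P\|_F^2\ge\|A_k\|_F^2-9\eps kn_0,\qquad\|A\hat P-C\|_F^2\le9\eps kn_0 .
\]
Let $P'$ be the top left $2k\times2k$ block of $\hat P$, so that $0\preceq P'\preceq I$ and $\tr P'\le k$. By \eqref{cov},
\[
\|A_k\|_F^2\ge n_0k(2-\rho^2+0.99\rho),\qquad\|A\hat P\|_F^2\le n_0\big(k(2-\rho^2+0.01\rho)+\rho\tr\bar QP'\big).
\]
Therefore $\tr\bar QP'\ge0.95k$. Also $\|A'P'-C'\|_F^2\le9\eps kn_0$, where $C'$ is the block of $C$ in the position of $A'$.

Alice and Bob hold shares of $A'$ and $C'$, and they can estimate $P'$ with $O(k^2)$ more bits. Take a public Gaussian matrix $S$ with $O(k)$ rows, scaled so that $\E S^TS=I$. With probability $0.99$,
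\[
\sigma_{2k}(SA')\ge\sqrt{n_0}/2,\qquad\|SA'\|_F,\ \|SC'\|_F\lesssim\sqrt{kn_0},\qquad\|S(A'P'-C')\|_F\lesssim\sqrt{\eps kn_0}.
\]
By Lemma \ref{lem:sum} with two parties, $O(k^2)$ bits give matrices $\tilde A$ and $\tilde C$ within $\alpha\sqrt{kn_0}$ of $SA'$ and $SC'$ in Frobenius norm, for a small constant $\alpha$. Let $\tilde P$ minimize $\|\tilde A\tilde P-\tilde C\|_F$ subject to $0\preceq\tilde P\preceq I$. Comparing with the candidate $P'$ gives $\|SA'(\tilde P-P')\|_F\lesssim(\alpha+\sqrt\eps)\sqrt{kn_0}$. Hence $\|\tilde P-P'\|_F\le0.01\sqrt k$.

Let $\hat Q$ be twice the top right $k\times k$ block of $\tilde P$. It is a block of $2\tilde P-I$, so $\|\hat Q\|\le1$ always. With probability at least $0.87$, we have $\langle Q,\hat Q\rangle=\tr\bar Q\tilde P\ge0.9k$. So $\E\langle Q,\hat Q\rangle\ge k/2$, and we fix $S$ so that this still holds. Let $\Pi'$ be the extended transcript, which determines $\hat Q$.

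We claim that $I(Q;\Pi')=\Omega(k^2)$. Realize $Q$ as the orthogonal polar factor of a standard Gaussian $k\times k$ matrix $\Gamma$. Then $\E[\Gamma\mid Q]=aQ$ with $a=\E\|\Gamma\|_*/k$. Since $\E\|\Gamma\|_F^2=k^2$ and $\E\tr(\Gamma^T\Gamma)^2\le3k^3$, H\"older's inequality gives $a\ge\sqrt{k/3}$. By Jensen's inequality, every fixed $R$ with $\|R\|\le1$ satisfies
\[
\E\,e^{\beta\langle Q,R\rangle}\le\E\,e^{\beta\langle\Gamma,R\rangle/a}\le e^{3\beta^2/2}.
\]
The variational formula for relative entropy gives $I(Q;\hat Q)\ge\beta k/2-3\beta^2/2$ in nats. Taking $\beta=k/6$ proves the claim.

\medskip\noindent\emph{The transcript reveals little about $Q$.}
Given $Q$, $Y$ and the inputs of Bob's servers, $X$ is Gaussian with covariance $(1-\rho^2)I$. Those inputs are independent of $X$ given $(Q,Y)$. So Lemma \ref{lem:share} gives
\[
I(X;\Pi\mid Y,Q)=O\Big(\frac{c}{s\log s}+1\Big).
\]
For $s\le3$ this bound is trivial. The same bound holds with $X$ and $Y$ exchanged. Since $I(X;Y\mid Q)=O(\rho^2n_0k)=O(K^2k^2)$, the chain rule gives
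\begin{align*}
I(X,Y;\Pi'\mid Q)&\le I(X;Y\mid Q)+I(X;\Pi\mid Y,Q)+I(Y;\Pi\mid X,Q)+O(k^2)\\
&=O\Big(\frac c{s\log s}+K^2k^2\Big).
\end{align*}
For fixed $Q$, the pair $(XQ,Y)$ is distributed as in Theorem \ref{thm:sdpi}. The law $P^0$ of $\Pi'$ on independent inputs does not depend on $Q$. Hence
\[
\Omega(k^2)\le I(Q;\Pi')\le\E_Q\,D(P_{\Pi'\mid Q}\,\|\,P^0)\le\rho^2\cdot O\Big(\frac c{s\log s}+K^2k^2\Big).
\]
For small $\rho_0$, the last term can be absorbed on the left. We conclude that $c=\Omega(sk^2\rho^{-2}\log s)=\Omega(skn_0\log s)$.
\end{proof}

\end{document}
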